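\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cB{{\cal B}}
\def\sB{\sigma\!\cdot\!B}
\begin{document}

\title{TWO-LOOP CHIRAL CORRECTIONS FOR THE NUCLEON MAGNETIC MOMENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the pion mass dependence of the proton and neutron magnetic moments to two loops in two-flavour chiral perturbation theory. The complete $m_\pi^3\log m_\pi$, $m_\pi^3$ and $m_\pi^4\log^2 m_\pi$ terms are obtained in closed form. The two logarithmic terms require no constants beyond those of the one-loop result, and the additional constants in the cubic term already occur in the $\pi N$ coupling and in pion photoproduction. The remainder of the expansion is thereby reduced from ${\cal O}(m_\pi^3\log m_\pi)$ to ${\cal O}(m_\pi^4\log m_\pi)$. We give an extrapolation formula for lattice QCD which contains all of these terms exactly and decreases like a Dirac moment at large mass.
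\end{abstract}

\section{Introduction}

Lattice QCD now determines the nucleon magnetic moments to a few percent~\cite{mainz}. Although simulations reach the physical pion mass, they are combined with heavier ensembles, and this requires a knowledge of the quark mass dependence. The part of that dependence which is non-analytic in the quark mass comes from the pion cloud and can be calculated in chiral perturbation theory ($\chi$PT).

Write the spin-dependent energy of a nucleon in a weak magnetic field as $-e(\mu_s+\mu_v\tau_3)\,\sB$. The proton and neutron moments, in nuclear magnetons, are then $\mu_s\pm\mu_v$ times twice the physical proton mass. With $m\equiv m_\pi$ and $\ell=\log(m/\lambda)$, where $\lambda$ is the renormalization scale, both $\mu_s$ and $\mu_v$ have an expansion
\be
\mu=\mu^{(0)}+\chi_1m+(\chi_2\ell+b_2)m^2+(\chi_3\ell+b_3)m^3+\chi_4m^4\ell^2+{\cal O}(m^4\ell).
\label{exp}
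\ee

Thomas, Leinweber and Lu~\cite{TLL} proposed the Pad\'e approximant $\mu^{(0)}/(1-\chi_1m/\mu^{(0)}+\beta m^2)$, which joins the leading non-analytic term~\cite{CP} to a Dirac moment at large mass. It contains no logarithms, and so departs from Eq.~(\ref{exp}) at order $m^2\ell$. One-loop $\chi$PT supplies $\chi_2$~\cite{oneloop,KM}. It has been applied to the extrapolation with an explicit $\Delta$~\cite{HW}, with finite range regulators~\cite{FRR} and in covariant form~\cite{HPV,Xiao}. Such expressions contain some terms of order $m^3$, but two-loop graphs enter at the same order.

Two-loop results exist for the nucleon mass~\cite{MB,SDGS} and axial charge~\cite{BM,BGGM}. Kaiser~\cite{Kaiser} has obtained the two-loop spectral functions of the isovector form factors, but these leave the moment as a subtraction constant. To our knowledge the expansion of the moments has not been completed beyond order $m^2$.

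Here we calculate $\chi_3$, $b_3$ and $\chi_4$. Let $M$, $g$ and $f$ be the nucleon mass, axial coupling and pion decay constant in the chiral limit. Put $h=g/2f$ and $\hat c_4=c_4+1/4M$, where $c_4$ is the usual $\pi N$ scattering constant. The known coefficients are $\chi_1^s=0$, $\chi_1^v=-h^2/4\pi$ and
\be
\chi_2^s=-\frac{3h^2\mu_s^{(0)}}{2\pi^2},\qquad
\chi_2^v=\frac1{8\pi^2}\left[\frac{\hat c_4-\mu_v^{(0)}}{f^2}-8h^2\mu_v^{(0)}-\frac{5h^2}{M}\right].
\label{chi2}
\ee
We shall show that
\begin{align}
\chi_3^s&=0,\qquad \chi_3^v=\frac{2h^4}{3\pi^3}=\frac{g^4}{24\pi^3f^4},\label{chi3}\\
b_3^s&=\frac{h\,a_0}{4\pi f}+\frac{3h^2}{4\pi M}\left(\mu_s^{(0)}+\frac1{4M}\right),\label{b3s}\\
b_3^v&=-\frac{h^2\delta}{2\pi}+\frac{h(a_++4a_-^r)}{12\pi f}+\frac{h^4}{12\pi^3}
+\frac{h^2}{2\pi M}\left(\mu_v^{(0)}+\frac{11}{16M}\right),\label{b3v}\\
\chi_4^s&=\frac{19h^4\mu_s^{(0)}}{8\pi^4},\label{chi4s}\\
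\chi_4^v&=\frac1{64\pi^4}\left[\mu_v^{(0)}\left(\frac1{2f^4}+\frac{8h^2}{f^2}+64h^4\right)
-\frac{32\hat c_4h^2}{3f^2}+\frac{128h^4}{3M}-\frac{h^2}{3Mf^2}\right].\label{chi4v}
\end{align}
The constants $a_0$, $a_+$ and $a_-^r$ are the photoproduction couplings of Eq.~(\ref{H3}) below. The constant $\delta$ is defined by the mass dependence of the $\pi N$ coupling,
\be
h_\pi\equiv\frac{g_{\pi N}}{2M_N}=h\left[1+\left(\delta-\frac{h^2\ell}{\pi^2}\right)m^2+{\cal O}(m^3)\right],
\label{hpi}
\ee
where $M_N$ is the nucleon mass at pion mass $m$. We work in infinite volume with exact isospin symmetry. The effects of the $\Delta$ and of strange particles reside in the low energy constants.

The calculation is manageable because, in a constant magnetic field, each graph reduces to a product of one-loop integrals. After deriving Eqs.~(\ref{chi3})--(\ref{chi4v}) we build them into a replacement for the Pad\'e approximant.

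\section{The Pion Cloud in a Magnetic Field}

Through second order the heavy baryon Lagrangian is~\cite{EM,FMMS}
\begin{align}
{\cal L}=\bar N\Big[&\,iv\cdot\nabla+gS\cdot u
+\frac{(v\cdot\nabla)^2-\nabla^2-ig\{S\cdot\nabla,v\cdot u\}}{2M}\nonumber\\
&+c_1\,{\rm Tr}\chi_++\Big(c_2-\frac{g^2}{8M}\Big)(v\cdot u)^2+c_3\,u\cdot u\nonumber\\
&+\hat c_4[S^\mu,S^\nu]u_\mu u_\nu+e\,\sB\,\big(\mu_s^{(0)}+\mu_v^{(0)}T_3\big)\Big]N,
\label{LAG}
\end{align}
where $u=\exp(i\tau\cdot\pi/2f)$ and $T_3=\frac12(u^\dagger\tau_3u+u\tau_3u^\dagger)$. The field $F_{ij}=\epsilon_{ijk}B_k$ is constant. We use $n$ spatial dimensions, with $\{\sigma_i,\sigma_j\}=2\delta_{ij}$, $\sigma_{ij}=\frac12[\sigma_i,\sigma_j]$ and $\sigma_i\sigma_jF_{ij}\equiv2i\,\sB$.

Apart from $1/M$ corrections, the third order Lagrangian~\cite{EM,FMMS} has two kinds of one-pion vertex in this field. One shifts $h$ by a multiple of $m^2$. The other is
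\be
H_3=\frac ef\left[a_+B_i\partial_i\pi^3+a_0\tau^aB_i\partial_i\pi^a
+a_-\epsilon^{3ab}\tau^b\sigma_iF_{ij}\partial_j\pi^a\right].
\label{H3}
\ee
In the basis of Ref.~\cite{FMMS}, $a_-=d_{21}-d_{22}/2$. Likewise $a_+=4d_8$ and $a_0=4d_9$, up to a common sign set by the convention for $\epsilon^{\mu\nu\alpha\beta}$. These are combinations which enter the photoproduction amplitude~\cite{photo}. Only $a_-$ is renormalized. From Table~1 of Ref.~\cite{EM},
\be
a_-=a_-^r-\frac{g^3}{f^2}L,\qquad
L=\frac{\lambda^{n-3}}{16\pi^2}\left[\frac1{n-3}-\frac{\log4\pi+1+\Gamma'(1)}2\right].
\label{beta}
\ee

\subsection{Propagators}

We use Euclidean time $t$ and the abbreviation $\int_k=\int d^nk/[(2\pi)^n2\omega]$, with $\omega^2=k^2+m^2$. The free propagator is $G(z,t)=\int_ke^{-\omega|t|+ik\cdot z}$. To first order in $B$ it is only multiplied by the Schwinger phase~\cite{Schwinger}, which for pions at $x$ and $x'$ is $\delta^{ab}-\frac e2\epsilon^{ab3}F_{ij}x_ix'_j$ in the symmetric gauge. Put $z=x-x'$ and apply the covariant derivatives. Up to the overall phase,
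\be
\langle D_i\pi^aD_j\pi^b\rangle=-\delta^{ab}\partial_i\partial_jG
-\frac e2\epsilon^{ab3}\left[F_{ij}+F_{ik}z_k\partial_j-F_{jk}z_k\partial_i\right]G.
\label{DD}
\ee
For a static nucleon $z=0$, and so
\be
\langle D_i\pi^aD_j\pi^b\rangle=\int_ke^{-\omega|t|}C^{ab}_{ij},\quad
C^{ab}_{ij}=\frac{k^2}n\delta^{ab}\delta_{ij}-\frac e2\epsilon^{ab3}F_{ij},\quad
\langle D_i\pi^a\,\pi^b\rangle=0 .
\label{C}
\ee
We call the two parts of $C$ a {\em normal} and a {\em magnetic} line.

The axial vertex is $hA^\alpha D_i\pi^a$, with $A^\alpha=\sigma_i\tau^a$. A magnetic line between adjacent vertices gives the operator $\cB=2e\tau_3\,\sB$, and
\be
A^\alpha A^\alpha=3n,\qquad A^\alpha A^\beta A^\alpha=(n-2)A^\beta,\qquad
A^\alpha\cB A^\alpha=(4-n)\cB.
\label{alg}
\ee
An energy shift $\delta{\cal E}=\gamma\cB$ corresponds to $\delta\mu_v=-2\gamma$.

\subsection{Integrals}

The one-loop integrals are, as $n\to3$,
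\be
I=\int_k1=2m^2\left(L+\frac{\ell}{16\pi^2}\right),\qquad
J=\int_k\frac1\omega=-\frac m{8\pi},\qquad\int_k\omega=0.
\ee
The one-loop shift $\delta{\cal E}=-h^2J\cB$ gives $\chi_1$. Integration by parts takes the form
\be
\int_k\left[k^2\phi'(\omega)+n\omega\phi(\omega)\right]=0 .
\label{ibp}
\ee
In particular $\int_kk^2/\omega^2=nI$, and hence $m^2\int_k1/\omega^2=(1-n)I$.

Let the second pion have momentum $q$ and energy $E$, and put $s=\omega+E$. Since $G(0,t)=(m/t)^\nu K_\nu(mt)/(2\pi)^{\nu+1}$ with $2\nu=n-1$, the standard Mellin transform of $K_\nu^2$ gives
\begin{align}
R&\equiv\int_{kq}\frac1s=\int_0^\infty G^2dt
=\frac{\sqrt\pi\,m^{2n-3}\,\Gamma(1-\frac n2)^2\,\Gamma(\frac32-n)}{(4\pi)^{n+1}\,\Gamma(2-n)},\\
\int_{kq}\frac{m^2}{s^2}&=m^2\int_0^\infty tG^2dt=-\frac{(n-1)^2}{2(n-2)}I^2 .
\label{s2}
\end{align}
The integral $R$ vanishes at $n=3$, as McGovern and Birse~\cite{MB} observed.

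We also need $R'=\int_{kq}1/(\omega Es)$. Take $\phi=1/(\omega s)$ in Eq.~(\ref{ibp}). By symmetry $\int\omega/s^2=R/2$ and $\int1/(\omega s^2)=R'/2$, while
\be
\frac1{\omega^2s}=\frac1{\omega^2E}-\frac1{\omega Es}.
\label{pf}
\ee
The result is $m^2R'=(2n-3)R-2(n-1)IJ$. Therefore
\be
\int_{kq}\frac{q^2}{\omega Es}=IJ-R-m^2R'=(2n-1)IJ-2(n-1)R .
\label{odd}
\ee

Symmetry also gives $\int E/s=I^2/2$ and $\int1/(\omega s)=J^2/2$. We write $\simeq$ for equality up to a finite multiple of $m^2J^2$, which contains no logarithm. Then
\be
\int_{kq}\frac{q^2}{\omega E}\simeq0,\quad
\int_{kq}\frac{q^2}{Es}\simeq\frac{I^2}2,\quad
\int_{kq}\frac{q^2}{\omega s}\simeq-\frac{I^2}2,\quad
\int_{kq}\frac{q^2}{s^2}=\frac{nI^2}2,
\label{even}
\ee
the last by Eq.~(\ref{ibp}).

\subsection{Tadpoles}

Contracting two pions within $u_\mu$ multiplies it by $1-I/3f^2$. The pion self-energy tadpole replaces the bare mass by $m$ and gives $Z_\pi^{1/2}=1+I/3f^2$. Neither has a term linear in $B$, because $\langle D_\mu\pi\,\pi\rangle=0$ at a point and the four-pion vertex is symmetric in its derivative indices. The two factors therefore cancel for each $u_\mu$. The fourth order pion Lagrangian only supplies counterterms for $m$ and $Z_\pi$, since its term linear in a constant field is a total derivative to first order in $B$.

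\section{The Cubic Terms}

Terms of order $m^3$ are of chiral order $p^5$. They come from static two-loop graphs, from one-loop graphs with a counterterm, and from $1/M$ corrections to one-loop graphs. There is no tree contribution, because the Lagrangian is polynomial in the quark mass. Loops without a nucleon propagator give only even powers of $m$.

\subsection{The static limit}

The graph with two Weinberg--Tomozawa (WT) vertices is independent of spin. Those with one WT vertex and two axial vertices vanish by Eq.~(\ref{C}). There remain the graphs with four axial vertices.

Let the magnetic line have energy $\omega$ and the normal line energy $E$. Fourth order perturbation theory and Eq.~(\ref{alg}) give $\delta{\cal E}=h^4\cB\int_{kq}\Phi$, with
\begin{align}
\Phi&=q^2\left[-\frac3{\omega^2s}-\frac{4-n}{nE^2s}-\frac{2(n-2)}{n\,\omega Es}
+\frac3{\omega^2E}+\frac3{E^2\omega}\right]\nonumber\\
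&=\frac{q^2}n\left[\frac8{\omega Es}+\frac{4(n-1)}{E^2\omega}\right].
\label{Phi}
\end{align}
The first two terms are the nested graphs, with the magnetic line outside and inside respectively. The third is the pair of crossed graphs, and the last two come from the normalization of the state. The second line follows from Eq.~(\ref{pf}). Using Eq.~(\ref{odd}) and dropping $R$, we find
\be
\delta{\cal E}=h^4\left[\frac{8(2n-1)}n+4(n-1)\right]IJ\,\cB .
\label{E4}
\ee

The vertex and wave function corrections multiply the $\pi N$ coupling by
\be
1+h^2\left(\frac{n-2}n-3\right)\int_q\frac{q^2}{E^2}=1-2(n+1)h^2I .
\ee
With the counterterms this is Eq.~(\ref{hpi}), which has no $1/M^2$ correction~\cite{MB}. The one-loop graph, with the same counterterms, may therefore be written as $-[h_\pi^2+4(n+1)h^4I]J\cB$.

Joining $H_3$ to an axial vertex gives the anticommutator of the two spin--isospin operators, multiplied by $-h\int_kk^2/(n\omega)=hm^2J/n$. This is
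\be
\delta{\cal E}=\frac{hm^2J}{nf}\left[(a_++4a_-)\cB+6a_0\,e\,\sB\right].
\ee
On adding the three contributions, the terms in $h^4$ leave $8(n-1)h^4IJ\cB/n$. Their entire effect is to replace $a_-$ by
\be
\hat a_-=a_-+2(n-1)h^3f\frac{I}{m^2}=a_-^r+\frac{h^3f}{2\pi^2}\left(\ell+\frac12\right).
\label{ahat}
\ee
The pole has cancelled against Eq.~(\ref{beta}). As there is no counterterm of order $m^3$, this is a strong check on Eq.~(\ref{E4}). The odd terms in the static limit are thus
\be
\delta\mu_v=-\frac{h_\pi^2\,m}{4\pi}+\frac{h\,m^3}{12\pi f}(a_++4\hat a_-),\qquad
\delta\mu_s=\frac{h\,m^3}{4\pi f}\,a_0 .
\label{static}
\ee

\subsection{Finite nucleon mass}

The remaining one-loop terms are the odd powers of $r=m/M$ in the covariant graphs. Insertions of $c_1$ are absorbed by using $M_N$ in the propagators, and the term linear in $m$ does not depend on this mass. Define
\be
X_j=\int_0^1\frac{\xi^j\,d\xi}{\xi^2+r^2(1-\xi)} .
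\ee
The odd part of $X_0$ is $\pi/(r\sqrt{4-r^2})$. We also have $X_1=\frac12r^2X_0-\log r$ and $X_{j+2}=1/(j+1)-r^2(X_j-X_{j+1})$. Through order $r^3$,
\be
X_2^{\rm odd}=-\frac{\pi r}2+\frac{3\pi r^3}{16},\qquad X_3^{\rm odd}=-\frac{3\pi r^3}4 .
\ee
There are three contributions.

First, the graphs with minimal photon coupling give the well-known anomalous moments~\cite{HPV}
\be
\kappa_p=\frac{M^2h^2}{2\pi^2}(2X_2-3X_3),\qquad\kappa_n=-\frac{M^2h^2}{\pi^2}X_2 .
\ee
In units of $h^2m^3/(32\pi M^2)$ they add 9 to $\mu_s$ and 12 to $\mu_v$.

Second, $M_N$ contains the term $-3h^2m^3/8\pi$. The Dirac moment $(1+\tau_3)/4M_N$ therefore adds 3 of these units to each.

Third, the Pauli coupling is dressed. By the Dirac equation, the loop correction to a vertex $V$ at zero momentum transfer is the on-shell matrix element of
\be
\mp ih^2\int\frac{d^{n+1}k}{(2\pi)^{n+1}}\,\frac{W\,\tau^aV\tau^a\,W}{k^2-m^2},\qquad
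W=1+\frac{2M\,\gamma\cdot k}{k^2-2p\cdot k}.
\ee
Here $k$ is a four-vector, the upper sign applies to $V\propto\sigma^{\mu\nu}$ and the lower to $V\propto\gamma^\mu$. Introduce a Feynman parameter and integrate the logarithm by parts. Up to analytic terms, the coefficient of $\tau^aV\tau^a$ is
\be
-h^2I-\frac{h^2m^2}{8\pi^2}X_2\quad(\sigma^{\mu\nu}),\qquad\qquad
h^2I+\frac{h^2M^2}{4\pi^2}X_3\quad(\gamma^\mu).
\ee
By the Ward identity, $Z_N-1$ is $-3$ times the second expression. In units of $h^2m^3/(16\pi M)$, the odd part of the first expression is 1 and that of $Z_N$ is 9. The isoscalar and isovector Pauli couplings, $\mu^{(0)}-1/4M$, thus receive relative corrections of $9+3$ and $9-1$ such units.

The sum of the three contributions is
\begin{align}
\delta\mu_s&=\frac{h^2m^3}{\pi M}\left[\frac{12}{32M}+\frac34\Big(\mu_s^{(0)}-\frac1{4M}\Big)\right],\nonumber\\
\delta\mu_v&=\frac{h^2m^3}{\pi M}\left[\frac{15}{32M}+\frac12\Big(\mu_v^{(0)}-\frac1{4M}\Big)\right].
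\end{align}
Adding Eq.~(\ref{static}), and inserting Eqs.~(\ref{hpi}) and (\ref{ahat}), we obtain Eqs.~(\ref{chi3})--(\ref{b3v}).

\section{The Double Logarithm}

At order $p^6$ the two-loop graphs contain one second order vertex from Eq.~(\ref{LAG}). We shall find that their sum is $\simeq c\,I^2$, with $c$ regular at $n=3$. The double logarithm then follows by Weinberg's argument~\cite{Weinberg}. With $\varepsilon=n-3$, the leading poles of the two-loop, one-loop and tree graphs have the form
\be
\frac{m^4}{(8\pi^2\varepsilon)^2}\left(c\,e^{2\varepsilon\ell}+c'e^{\varepsilon\ell}+c''\right).
\ee
No local counterterm can remove $\ell/\varepsilon$, so $c'=-2c$ and $\chi_4=c/64\pi^4$, evaluated at $n=3$. We use the abbreviations
\be
w=h^2I,\qquad y=I/f^2 .
\ee

\subsection{The magnetic vertex}

We need the expectation values of $\sigma$ and $\sigma T_3$ in the dressed static nucleon at $B=0$. Consider first the axial vertices. If the bare nucleon has amplitude one, the one-pion and two-pion amplitudes are
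\be
-\frac h\omega A^\alpha\left[1-\frac{2(n+1)}nh^2\int_q\frac{q^2}{Es}\right],\qquad
\frac{h^2}s\left[\frac{A^\beta A^\alpha}\omega+\frac{A^\alpha A^\beta}E\right],
\ee
where the factors of pion momentum are understood. For an operator $O$ define $\rho$ and $\zeta$ by $A^\alpha OA^\alpha=n\rho\,O$ and $A^\alpha A^\beta OA^\alpha A^\beta=n^2\zeta\,O$. The unnormalized expectation value is $N_OO$, with
\be
N_O=1+n\rho w+h^4\int_{kq}k^2q^2\left[\frac{\rho^2}{\omega^2s^2}+\frac{\zeta}{\omega Es^2}
-\frac{4(n+1)\rho}{n\,\omega^2Es}\right].
\ee
The three integrals are
\be
\int\frac{k^2q^2}{\omega^2s^2}\simeq n\Big(n-\frac12\Big)I^2,\quad
\int\frac{k^2q^2}{\omega Es^2}\simeq-\frac{n(n-1)}2I^2,\quad
\int\frac{k^2q^2}{\omega^2Es}=\frac{n^2}2I^2 .
\ee
The first follows from Eq.~(\ref{ibp}) applied to $q$. Symmetrizing in the two pions gives the third, and also shows that it is the sum of the first two.

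At $n=3$ the operators $1$, $\sigma$ and $\sigma\tau_3$ have $(\rho,\zeta)=(3,1)$, $(-1,-\frac53)$ and $(\frac13,\frac{25}9)$. Hence
\be
N_1=1+9w-\tfrac{15}2w^2,\quad N_\sigma=1-3w+\tfrac{73}2w^2,\quad N_{\sigma\tau}=1+w-\tfrac{31}2w^2,
\ee
and so
\be
N_\sigma/N_1=1-12w+152w^2,\qquad N_{\sigma\tau}/N_1=1-8w+64w^2 .
\label{ratios}
\ee

The isovector operator has two further corrections. With $\theta=|\pi|/f$,
\be
T_3=\tau_3-(1-\cos\theta)(\tau_3-\hat\pi^3\,\tau\cdot\hat\pi).
\ee
Its pions cannot be joined to an axial vertex, by Eq.~(\ref{C}), or to a WT vertex, which is antisymmetric in isospin. Contracting them with each other gives $\langle\theta^2\rangle=3y(1+\frac23y)$ and $\langle\theta^4\rangle=15y^2$, and therefore a factor $1-y-y^2/4$.

Next, two WT vertices separated by a time $t$ have the correlator $\tau^c\otimes\tau^c\int_{kq}(\omega-E)^2e^{-st}/16f^4$. They leave $\sigma$ unchanged and correct $\tau_3$ by the relative amount
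\be
\frac{-1-3}{16f^4}\int_{kq}\frac{(\omega-E)^2}{s^2}
=-\frac1{4f^4}\left[4\int_{kq}\frac{q^2+m^2}{s^2}-I^2\right]\to\frac34y^2,
\ee
by Eqs.~(\ref{s2}) and (\ref{even}). Altogether $\mu_v^{(0)}$ is multiplied by
\be
1-y-8w+\tfrac12y^2+8wy+64w^2 .
\ee

\subsection{The two-pion vertices}

When closed on themselves, the vertices $c_{1,2,3}$ shift the energy by a constant. The first two cannot be joined to axial vertices, by Eq.~(\ref{C}). For $c_3$ all time orderings give the same operator, so the time integrals factorize into $\int q^2/(\omega E)\simeq0$. Joined to a WT vertex, all three are independent of spin.

There remains
\be
H_4=-\frac{i\hat c_4}{2f^2}\,\sigma_{kl}\,\epsilon^{cde}\tau^cD_k\pi^dD_l\pi^e ,
\ee
which cannot be joined to a WT vertex. Closed on itself it gives $\delta\mu_v=\hat c_4y$. This acts as an operator $\sigma\tau_3$, and a second loop multiplies it by $1-8w$.

Now place $H_4$ at time 0. Join it by a magnetic line to the vertex $\sigma_i\tau^a$ at $t_1$, and by a normal line to $\sigma_j\tau^b$ at $t_2$. The isospin factor is $\epsilon^{cdb}\epsilon^{ad3}$ times the time-ordered product of $\tau^a$, $\tau^b$ and $\tau^c$. It equals
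\be
-4\tau_3,\quad0,\quad4\tau_3\qquad\mbox{when the middle time is}\quad t_2,\quad t_1,\quad0 ,
\label{iso}
\ee
respectively. The last case leads to $\int q^2/(\omega E)\simeq0$. The first comprises two orderings. Each has the time integral $1/(\omega s)$, the spin factor $F_{ik}\sigma_i\sigma_j\sigma_{kj}=-2i(n-1)\sB$ and the prefactor $ie\hat c_4h^2q^2/(2nf^2)$. Thus
\be
\delta{\cal E}\simeq-\frac{4(n-1)\hat c_4h^2}{nf^2}\,\cB\int_{kq}\frac{q^2}{\omega s},\qquad
\delta\mu_v\to-\frac83\hat c_4wy .
\ee

\subsection{Recoil}

We treat the kinetic terms of Eq.~(\ref{LAG}) by a sum over nucleon paths $x(t)$, as in Feynman's treatment of the polaron~\cite{Feynman}. The paths satisfy $\langle\dot x_i(t)\dot x_j(t')\rangle=\delta_{ij}\delta(t-t')/M$, with the midpoint rule. The axial and WT vertices become
\be
H_A=h\sigma_i\tau^a(D_i-\dot x_i\partial_t)\pi^a,\qquad
H_W=\frac i{4f^2}\epsilon^{cde}\tau^c\pi^d(\partial_t+\dot x_iD_i)\pi^e .
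\ee
This reproduces the kinetic terms up to a multiple of $(v\cdot u)^2$, which we have just seen to be irrelevant. The Schwinger phases are antisymmetric bilinears in $x$, so they average to zero at order $1/M$.

Consider a line of duration $t$ between two axial vertices. Averaging Eq.~(\ref{DD}) with $\langle z_iz_j\rangle=\delta_{ij}t/M$ multiplies a normal line by $1-k^2t/2M$ and a magnetic line by $1-(n+4)k^2t/2nM$. For the terms in $\dot x$ we use
\be
\langle D_i\pi^a\,\pi^b\rangle=-\int_ke^{-\omega|t|}C^{ab}_{ik}z_k+{\cal O}(z^3),
\label{Dpi}
\ee
together with $\langle\dot x_iz_j\rangle=\delta_{ij}/2M$ at either end. These terms multiply both kinds of line by $1+\omega/M$. The term with two factors of $\dot x$ is a constant energy shift.

By Eq.~(\ref{ibp}), $k^2t$ may be replaced by $(n+2)\omega$ in a normal line and by $n\omega$ in a magnetic one. Recoil therefore attaches the weights
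\be
1-\frac{n\omega}{2M}\quad\mbox{(normal)},\qquad\quad 1-\frac{(n+2)\omega}{2M}\quad\mbox{(magnetic)}.
\ee
No such line has a term of first order in the path, so different lines are uncorrelated at order $1/M$. At one loop we obtain $\delta\mu_v=-(n+2)w/M$. At two loops, Eqs.~(\ref{Phi}) and (\ref{even}) give
\begin{align}
\delta\mu_v&=\frac{h^4}M\int_{kq}\left[(n+2)\omega+nE\right]\Phi\nonumber\\
&\simeq\left[\frac8n+4(n-1)(n+2)\right]\frac{w^2}M\to\frac{128w^2}{3M}.
\end{align}

The graphs with one WT vertex and two axial vertices no longer vanish. Place $H_W$ at time 0 and put $z=x(t)-x(0)$. By Eq.~(\ref{Dpi}), a line from its pion $\pi^d$ to an axial vertex at $t$ is
\be
U^{ad}_i=\int_ke^{-\omega|t|}\left[-C^{ad}_{ik}z_k+\delta^{ad}\,\omega\,{\rm sgn}(t)\,\dot x_i(t)\right].
\ee
The WT vertex produces $U_1U_2'-U_1'U_2$, where a prime denotes differentiation with respect to the time of that vertex. Take line 1 to be magnetic and line 2 normal. The isospin factor is again Eq.~(\ref{iso}), and the prefactor is $ieh^2/8f^2$. The spin factor is $\pm2i\,\sB$ for $t_1\gtrless t_2$. Terms containing $\delta(t_2)$ vanish because $\int_qE=0$.

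If the WT vertex is in the middle, only the derivatives of $z$ contribute, and they give $\int q^2/(\omega E)\simeq0$. For $t_1>t_2>0$ the derivatives of $z$ cancel between the two terms, and the path average is
\be
\frac{E-\omega}M\left(E-\frac{q^2t_2}n\right)e^{-\omega t_1-Et_2}.
\ee
In the reversed ordering both this and the spin factor change sign. Integrating over the times and using Eq.~(\ref{even}), we find
\be
\delta{\cal E}\simeq\frac{h^2\cB}{Mf^2}\int_{kq}\left(\frac1\omega-\frac2s\right)\left(E-\frac{q^2}{ns}\right)
\simeq\frac{wy}{2nM}\cB,\qquad\delta\mu_v\to-\frac{wy}{3M}.
\ee
Graphs with two WT vertices remain independent of spin.

\subsection{Sum and checks}

The leading logarithms in the even powers of $m$ are therefore
\begin{align}
\mu_s&=\mu_s^{(0)}\left(1-12w+152w^2\right),\\
\mu_v&=\mu_v^{(0)}\left(1-y-8w+\tfrac12y^2+8wy+64w^2\right)+\hat c_4\left(y-\tfrac{32}3wy\right)\nonumber\\
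&\quad+\frac1M\left(-5w+\tfrac{128}3w^2-\tfrac13wy\right),
\end{align}
with $I$ replaced by $m^2\ell/8\pi^2$. The quadratic terms are Eqs.~(\ref{chi4s}) and (\ref{chi4v}).

Three comparisons with published results are possible. First, the linear terms reproduce Eq.~(\ref{chi2}), which tests the recoil weight of the magnetic line. Second, the term $64w^2=16g^4m^4\ell^2/(4\pi f)^4$ in Eq.~(\ref{ratios}) must also occur in $g_A$, and it agrees with the $g^4$ term in Eq.~(14) of Ref.~\cite{BM}.

Third, we may take both lines to be normal, which gives contributions to the nucleon mass. The four-axial recoil graphs, the WT recoil graphs and the $H_4$ graphs then have no term in $I^2$. They give, in that order,
\be
-\left[\frac{12h^4}M+\frac{h^2}{Mf^2}+\frac{8\hat c_4h^2}{f^2}\right]m^4J^2
=-\frac{m^6}{256\pi^2f^4}\left[\frac{3g^4}M+\frac{3g^2}M+8g^2c_4\right].
\ee
All three terms on the right appear, with these coefficients, in the constant $k_9$ of the covariant two-loop calculation of Ref.~\cite{SDGS}.

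\section{Encapsulating Formula}

The new terms are not negligible. For orientation take $g=1.27$, $f=92.2$~MeV and $\lambda=770$~MeV. Then $\chi_1^v=-7.1\,\mu_N\,{\rm GeV}^{-1}$ and $\chi_3^v=91\,\mu_N\,{\rm GeV}^{-3}$. At $m=140$~MeV the corresponding terms in the proton moment are about $-1.0\,\mu_N$ and $-0.4\,\mu_N$. By Eq.~(\ref{static}), three quarters of the latter is accounted for by the running of $h_\pi$, and one quarter is not. In the isoscalar moment the single and double logarithms are 24\% and 6\% of $\mu_s^{(0)}$. These figures depend on $\lambda$ and only indicate the size of the effects.

Like any truncated expansion, Eq.~(\ref{exp}) grows without limit at large $m$. We can restore the behaviour required in Ref.~\cite{TLL} by combining the dispersion relation in $m^2$ of Ledwig, Pascalutsa and Vanderhaeghen~\cite{LPV} with a finite range cut-off $\Lambda$~\cite{FRR}. In each isospin channel we take
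\be
\mu(m)=\frac{a}{1+\beta m^2}+\int_0^\Lambda\frac{P(k)\,dk}{k^2+m^2},\qquad
a=\mu^{(0)}-\int_0^\Lambda\frac{P(k)}{k^2}\,dk,
\label{fit}
\ee
where
\be
P(k)=-\frac2\pi\chi_1k^2+\chi_2k^3+\frac2\pi\Big(\chi_3\log\frac k\lambda+b_3\Big)k^4-2\chi_4k^5\log\frac k\lambda .
\ee
Once $\Lambda$ is chosen and the couplings are taken from other processes, the free parameters are $\mu^{(0)}$ and $\beta$, as in the Pad\'e approximant.

To verify the chiral limit, note that for $m<\Lambda$
\be
\int_0^\Lambda\frac{k^p\,dk}{k^2+m^2}=\frac{\pi\,m^{p-1}}{2\cos(\pi p/2)}
+\sum_{j\ge0}\frac{(-m^2)^j\Lambda^{p-1-2j}}{p-1-2j}.
\ee
For $|p|<1$ this follows by subtracting the integral over $k>\Lambda$, and it extends to larger $p$ by analytic continuation. The non-analytic parts at $p=2$, $3$ and $4$ are $-\pi m/2$, $m^2\ell$ and $\pi m^3/2$. A factor $\log(k/\lambda)$ is inserted by differentiating in $p$, which gives $\pi m^3\ell/2$ at $p=4$ and $-m^4\ell^2/2$ at $p=5$.

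Equation~(\ref{fit}) thus contains exactly the non-analytic terms displayed in Eq.~(\ref{exp}), with $\beta$ taking the place of $b_2$. At fixed $\mu^{(0)}$ and $b_2$, the cut-off first enters at order $m^4$. For $\beta>0$ the formula is analytic in $m^2$ away from the negative real axis, whatever the signs of the chiral coefficients. As $m\to\infty$,
\be
m^2\mu(m)\to\frac a\beta+\int_0^\Lambda P(k)\,dk ,
\ee
which is the behaviour of a Dirac moment when $m^2$ is proportional to the quark mass. Between the two limits Eq.~(\ref{fit}) is an interpolation. We have not fitted it to lattice data.

\section{Conclusion}

We have extended the chiral expansion of the nucleon magnetic moments to two loops. It is now complete through order $m_\pi^3$, and includes the leading logarithm at order $m_\pi^4$. The first undetermined term is of order $m_\pi^4\log m_\pi$, compared with $m_\pi^2\log m_\pi$ for the Pad\'e approximant and $m_\pi^3\log m_\pi$ for one-loop $\chi$PT.

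At cubic order the two-loop graphs are absorbed into the $\pi N$ coupling and a single photoproduction constant. The resulting logarithm is purely isovector and depends only on $g/f$. The coefficients are model independent, but the range of pion masses over which they suffice has to be established from data. Equation~(\ref{fit}) provides a form in which that test can be made, with the variation of $\Lambda$ indicating the sensitivity to higher orders.

\end{document}
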